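# Polylogarithmic formulae in every weight and digit extraction in every base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broadhurst showed that hexadecimal digits of 18 constants of weight at most 5, including ζ(3) and ζ(5), can be extracted quickly in small space. We prove that every ζ(n), every β(n) and every product of powers of π and log 2 is a rational linear combination of real or imaginary parts of geometrically convergent polylogarithms at Gaussian rationals. We then extract the d-th digit of any such constant, in any base, in time Õ(d^{4/3}) and space Õ(d^{1/3}). This improves on the quadratic time–space product even for the decimal digits of π. We also slightly improve Broadhurst's bound in its original setting.

## 1. Introduction

Write Li_n(z) = Σ_{k≥1} z^k/k^n and β(n) = Σ_{k≥0} (−1)^k/(2k+1)^n.

To *extract x at position d in base b* means to compute b^d x modulo 1 with error at most d^{−A}, for any fixed A. This is the task performed in [BBP, Br]. It gives the digits after position d unless they are followed by a long run of 0s or of (b−1)s. Time is measured in bit operations and space in bits. The symbol Õ hides powers of log d, and constants may depend on x, b and A.

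### Previous results

Bailey, Borwein and Plouffe [BBP] extracted π, log 2, π² and log²2 in base 16. Broadhurst [Br] added β(2), ζ(3), ζ(5) and eleven monomials in π and log 2. For these 18 constants the algorithm uses O(d log d) arithmetic operations on O(log d)-bit integers. This gives time O(d log³d) and space O(log d).

Broadhurst's theorem rests on polylogarithmic identities of weight at most 5. He also found ladders for ζ(7), ζ(9), ζ(11) and β(6) numerically, but these contain products of π and log 2. Numerical ladders with algebraic arguments reach weight 17 [BB]. Zagier [Za] used the abundance of smooth solutions of a+b=c to produce relations in every weight. That counting argument does not show that ζ(n) occurs with a nonzero coefficient.

Without a formula adapted to the base, the known small-space algorithms are much slower. Plouffe [Pl] obtained cubic time and Bellard [Be] quadratic time. Gourdon [Go] extracted decimal digits of π in space S and time Õ(d²/S), by a method that also applies to the alternating series for ζ(n) and β(n). As far as I know, d²/S has remained the best bound for π in base 10, and for ζ(7), β(4) and π⁵ in any base. The obstacle is the one illustrated in [Zu]: the terms have huge denominators that the power of the base does not cancel.

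### New results

**Theorem 1.** Let x be ζ(n) with n≥2, or β(n) with n≥1, or π^a log^c 2 with integers a,c≥0. Let b≥2. There is a deterministic algorithm which, for 1≤S≤d, extracts x at position d in base b in space Õ(S) and time

$$\tilde O\big(d^2/S^2+d^{3/2}/S^{1/2}\big).$$

In particular, time Õ(d^{4/3}) and space Õ(d^{1/3}) suffice.

This saves a power of d over d²/S for every space bound S=d^σ with 0<σ<1. The formulae needed are supplied by the next theorem, which has no restriction on the weight and no product terms.

**Theorem 2.** Let n≥1 and let Ω be a nonempty open subset of the unit disc. The ℚ-span of {Li_n(z) : z∈Ω∩ℚ(i)} contains every branch value of Li_n(w) for w∈ℚ(i)∖{0,1}. It also contains

$$\zeta(n)\ \ (n\ge2),\qquad i\beta(n),\qquad (\pi i)^a\log^{n-a}2\ \ (0\le a\le n).$$

**Theorem 3.** Each of Broadhurst's 18 constants can be extracted in base 16, in space O(log d), with O(d log d/log log d) arithmetic operations on O(log d)-bit integers. With schoolbook arithmetic the time is O(d log³d/log log d).

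These results have two limits. I do not obtain quasi-linear time with polylogarithmic space for the new constants, so membership of ζ(7) in the class SC\* is not settled here. Also, Theorem 2 proves that the formulae exist without exhibiting them. The algorithm of Theorem 1 has one such finite formula built in. For the original 18 constants one can use Broadhurst's explicit formulae.

Section 2 gives the algorithm, Sections 3–5 prove Theorem 2, and Section 6 proves Theorem 3. Auxiliary notation is local to each proof.

## 2. Extraction in an arbitrary base

**Proposition 4.** Fix b≥2, n≥1 and γ,z∈ℚ(i) with |z|<1. For integers 1≤R≤S with RS≤d, one can compute b^d γ Li_n(z) modulo ℤ[i], to within d^{−A}, in space Õ(S) and time Õ(dR+d²/(RS)).

Theorem 1 follows from Theorem 2 and this proposition with R=min(S,⌊√(d/S)⌋).

The use of Chinese remaindering follows [Pl, Be, Cr], and the grouping of moduli follows [Go]. The new step computes an approximate quotient of two O(d)-bit integers, modulo a small integer, in time Õ(R). We use standard fast multiplication and remainder trees, which take quasi-linear time and space.

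*Proof.* We may assume that γ=1/c with c a positive integer, and that d is large. Write z=g/h with g∈ℤ[i] and an integer h≥2. Choose B=2^ℓ with d/R≤B<2d/R, and put X=h^B. Then B≥S and B≥√d.

Truncate the series at a multiple N of B, with d≤N=O(d), chosen so that the tail times b^d is at most 2^{−d}. The terms form O(R) blocks, indexed by 0≤s<N/B. Block s contributes

$$\frac{b^dg^{sB}}{X^{s+1}}\,\Lambda,\qquad \Lambda=\sum_{j=1}^B\frac{e_j}{m_j},\qquad e_j=g^jh^{B-j},\qquad m_j=c(sB+j)^n. \tag{1}$$

Note that |Λ|≤Bh^B.

**Products without carries.** For F∈ℤ[i][t], let ‖F‖ be the sum of the absolute values of its coefficients. Given F and G, write FG=E₀(t²)+tE₁(t²) and define

$$F*_vG=E_0+h^{2^v}E_1 .$$

Then

- (F∗_vG)(h^{2^{v+1}}) = F(h^{2^v})·G(h^{2^v});
- deg(F∗_vG) ≤ max(deg F, deg G);
- ‖F∗_vG‖ ≤ h^{2^v}‖F‖‖G‖.

Take B Gaussian integers with O(d) digits each. Represent each by the polynomial formed from the signed base-h digits of its real and imaginary parts. Combine these polynomials along a complete binary tree, using ∗₀ at the bottom, then ∗₁, and so on.

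The polynomial at the root, evaluated at X, is the product of the B integers. Its degree is at most the largest degree of a leaf. Each level contributes a factor h^{B/2} to its norm, which is therefore at most

$$h^{\ell B/2}\,O(d)^B\le d^{CB} \tag{2}$$

for a constant C.

We use this construction twice. First write d=d′B+d″ with 0≤d″<B. Take all leaves equal to b^{d′}g^s, and multiply the root by b^{d″}. This gives a polynomial F with

$$F(X)=b^dg^{sB},\qquad \deg F=O(R),\qquad \|F\|\le b^Bd^{CB}.$$

All nodes on a level are equal. Hence, for any integer m≤d^{O(1)}, we can compute F modulo m by ℓ polynomial squarings, in time and space Õ(R).

Second, fix an integer C′≥2C+2. Let Q be a product of C′B distinct primes greater than N, all lying in one interval of length Õ(B) below N⌈log N⌉². Such an interval exists by Chebyshev's bound and the pigeonhole principle. It can be found once, in time Õ(d) and polylogarithmic space, by primality testing [AKS]. Take products of C′ successive primes as leaves. This gives a polynomial G with

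$$G(X)=Q\ge d^{C'B},\qquad \deg G=O(\log d),\qquad \|G\|\le d^{CB}.$$

The constant C does not depend on C′, since these leaves have at most d digits when d is large.

**Removing the large denominator.** Let (FG)_k be the coefficient of t^k in FG, and put

$$Z=\sum_{k\ge s+1}(FG)_k\,X^{k-s-1}\in\mathbb Z[i].$$

Then |Z−b^d g^{sB}Q/X^{s+1}| ≤ ‖F‖‖G‖. So ZΛ/Q differs from (1) by at most

$$B(bh)^Bd^{(2C-C')B}\le d^{-B}.$$

Write ⟨y⟩_m for a reduced representative of y modulo mℤ[i]. Since Q is coprime to each m_j, the Chinese remainder theorem gives

$$\frac{Z\Lambda}{Q}\equiv\sum_{j=1}^B\frac{\langle Ze_jQ^{-1}\rangle_{m_j}}{m_j}+\sum_{q\mid Q}\frac{\langle Z\Lambda\,(Q/q)^{-1}\rangle_q}{q}\pmod{\mathbb Z[i]}, \tag{3}$$

where q runs over the rational primes dividing Q. Over all blocks there are O(d) fractions, and it suffices to add them with O(log d) bits of precision.

**Cost.** For a given block, divide the O(B) moduli m_j and q² into groups of at most S. Let M be the product of one group. We compute, modulo M, the polynomial G, the integer Q, and the numerator and denominator of Λ written over ∏m_j.

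Each is computed by a binary tree with B leaves. For Λ, use the sums

$$\Lambda_{(a,a']}=\sum_{a<j\le a'}g^{j-a}h^{a'-j}/m_j,$$

which satisfy Λ_{I∪I′}=h^{|I′|}Λ_I+g^{|I|}Λ_{I′} for consecutive intervals I, I′. In all three trees a node at height v has Õ(2^v) bits.

Traverse the trees depth first, regenerating the primes as needed. Work exactly while 2^v≤S, and modulo M above that height. Each level costs Õ(B) time, and the space used is Õ(S). A remainder tree then reduces the results modulo each member of the group. In particular Q modulo q² gives Q/q modulo q.

Now treat the members of the group one at a time. For each, compute F, then FG, then Z modulo that member, and add the corresponding fraction in (3). This costs Õ(R).

A block thus costs Õ(B²/S+BR). Multiplying by the number O(R) of blocks gives the stated time. ∎

## 3. A ternary equation with prescribed prime factors

The proof of Theorem 2 needs solutions of A₁+A₂+A₃=0 in which any few prime factors are asymptotically independent, both of one another and of the position of (A₁,A₂,A₃).

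Put 𝒪=ℤ[i], φ(m)=|(𝒪/m)^×| and e(x)=exp(2πi Re x). Let

$$H=\{w\in(\mathbb C^\times)^3:w_1+w_2+w_3=0\},\qquad J(\Theta)=\int_H\frac{\Theta(w)}{|w_1w_2w_3|^2},$$

where the integral uses Lebesgue measure in (w₁,w₂).

**Lemma 5.** Fix r≥1 and distinct rational primes ℓ₁,ℓ₂,ℓ₃. There are an integer u and, for each large X, finitely supported probability measures μ₁,μ₂,μ₃ on Gaussian primes with the following property.

Let p_{jv} (1≤j≤3, 1≤v≤u) be independent, with p_{jv} of law μ_j. Fix nonzero a_j∈𝒪 such that the a_jℓ_j are pairwise coprime and 1+i divides a₁a₂a₃. Fix a continuous compactly supported function Θ on H. Let T=KX^u, with K any sufficiently large constant. For positive integers m₁,m₂,m₃ put

$$A_j=a_j\ell_j^{m_j}p_{j1}\cdots p_{ju}.$$

Then, as X→∞,

$$T^2\sum_{m_1,m_2,m_3\ge1}\mathbb E\big[\mathbf 1_{A_1+A_2+A_3=0}\,\Theta(A/T)\,\big|\,\mathcal E\big]=\mathfrak S\,J(\Theta)+o(1).$$

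This holds uniformly over events 𝓔 of positive probability that fix the values of at most r of the p_{jv}. The constant 𝔖>0 depends only on the a_j and ℓ_j.

*Proof.* Put L=log X and

$$k=8(2r+1),\quad u=2k+1+r,\quad C_0=6u+3,$$
$$C_1=2C_0+1,\quad C_2=7C_1,\quad C_3=k+(2u+1)C_2 .$$

**Step 1: the measures.** Consider the disjoint annuli X_j≤|w|<ℓ_jX_j, where X₁=X, X₂=ℓ₁X and X₃=ℓ₁ℓ₂X. Let η_j be the probability measure on the j-th annulus with density proportional to |w|^{−2}. Initially let μ_j give each prime element p of that annulus a mass proportional to |p|^{−2}log|p|. Divide each annulus into O(L^{2C₂}) polar cells of diameter O(XL^{−C₂}).

We use Mitsui's Siegel–Walfisz theorem [Mi], as formulated in [Ka, §1.2]. For fixed A, a convex set U in a disc of radius O(X) about 0, a modulus q with |q|≤L^A, and h coprime to q,

$$\sum_{p\in U,\ p\equiv h\ (q)}\log|p|=\frac{2\operatorname{area}(U)}{\pi\varphi(q)}+O_A(X^2L^{-A}).$$

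Apply this to sectors and sum by parts. The atoms of μ_j are O(L/X²). For each cell I and every fixed A we have μ_j(I)=η_j(I)+O(L^{−A}). We also have μ_j(χ1_I)=O(L^{−A}) for nonprincipal characters χ of (𝒪/q)^× with |q|≤L^A.

For larger moduli we use the following bound, valid for any probability measure μ on these primes with atoms O(L/X²):

$$\sum_\chi|\mu(\chi\mathbf 1_I)|^{2k}\ll L^k. \tag{4}$$

Here χ runs over primitive characters whose conductor has absolute value at most Q=X^{2r+1}.

To prove (4), write μ(χ1_I)^k=Σ_y c_yχ(y). The c_y are supported in a square of side O(X^k), and Σc_y²≤max c_y≪(L/X²)^k. There are O(Q⁴) characters. For distinct characters, χχ̄′ has mean zero and a period at most Q⁴ in each coordinate, so its sum over the square is O(X^kQ⁴). The Gram matrix of the characters therefore has norm O(X^{2k}+X^kQ⁸)=O(X^{2k}). This gives (4).

By (4), only L^{O(1)} of these characters satisfy |μ_j(χ1_I)|>L^{−C₃} for some j and I. Delete from the annuli all primes dividing their conductors, and renormalize. This changes each measure by O(L^{O(1)}/X²), and defines the final μ_j.

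Let q≤L^{C₁} be a positive integer. Let D be a product of at most r surviving primes from the annuli other than the j-th. Every nonprincipal character modulo qD² satisfies μ_j(χ1_I)≪L^{−C₃}, because its conductor either divides q or is divisible by a surviving prime. Orthogonality, Hölder's inequality and (4) now give, for 2k+1≤t≤u independent primes of law μ_j and any unit h modulo qD²,

$$\mathbb P\big(p_1\cdots p_t\equiv h\ (qD^2),\ p_v\in I_v\ \forall v\big)=\frac{\prod_v\eta_j(I_v)+O(L^{k-C_3})}{\varphi(qD^2)}. \tag{5}$$

**Step 2: reductions.** Only boundedly many triples m=(m₁,m₂,m₃) contribute. Fix one, and condition on 𝓔 from now on.

Let δ_j be the density that A_j/T would have if its unfixed primes were replaced by independent points of law η_j. These densities have uniformly bounded supports and C¹ norms, since in the logarithmic radius they come from convolving at least 2k+1 uniform distributions.

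Let ψ_j be fixed monomials in w and w̄, and put Ψ_j=ψ_jδ_j. We shall prove

$$T^2\,\mathbb E\Big[\mathbf 1_{\sum A_j=0}\prod_j\psi_j(A_j/T)\Big]=\mathfrak S_0\,(\Psi_1*\Psi_2*\Psi_3)(0)+o(1), \tag{6}$$

with 𝔖₀>0 independent of m.

This implies the lemma. The case ψ_j=1 bounds the total mass, so polynomial approximation extends (6) to Θ. The measure η_j projects to Haar measure on ℂ^×/ℓ_j^ℤ. Hence the sum of δ_j(w) over all m_j∈ℤ is (2π log ℓ_j)^{−1}|w|^{−2}. When K is large, only m_j≥1 contribute on the support of Θ.

Write A_j=b_jM_jN_j, where b_j=a_jℓ_j^{m_j}, M_j is the product of the fixed primes, and N_j is the product of the unfixed ones. Put

$$M=M_1M_2M_3,\qquad D_j=M/M_j,\qquad Y=T/|M|\asymp|N_j/D_j|.$$

The condition M | ΣA_j depends only on the classes ρ_j of N_j modulo D_j. Modulo M₁ it reads b₂M₂N₂+b₃M₃N₃≡0, and similarly modulo M₂ and M₃. So exactly φ(M) triples of units ρ satisfy it. For such a triple define

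$$f_j(\alpha)=\varphi(D_j)\,\mathbb E\big[\mathbf 1_{N_j\equiv\rho_j}\,\psi_j(A_j/T)\,e(\alpha A_j/M)\big].$$

The product f₁f₂f₃ and each |f_j| are 𝒪-periodic. The expectation in (6) equals

$$\varphi(M)^{-2}\sum_\rho\int_{\mathbb C/\mathcal O}f_1f_2f_3 .$$

Since φ(M)∼|M|², it suffices to prove that Y²∫f₁f₂f₃ equals the right side of (6), uniformly in ρ.

Each f_j has O(Y²) frequencies, with coefficients O(L^uY^{−2}). By Parseval's identity,

$$\int_{\mathbb C/\mathcal O}|f_j|^2\ll L^{2u}Y^{-2}. \tag{7}$$

**Step 3: values near rational points.** Suppose α=α₀+β, where qD_jα₀∈𝒪 for a positive integer q≤L^{C₁}, and |β|≤L^{C₁}/Y.

Then e(α₀A_j/M) depends only on N_j modulo qD_j². The factor ψ_j(A_j/T)e(βA_j/M) varies by O(L^{C₁−C₂}) on a product of cells. Summing (5) over classes and cells gives

$$f_j(\alpha)=G_j(\alpha_0)\,\widehat\Psi_j(\beta T/M)+O(L^{C_1-C_2}). \tag{8}$$

Here Ψ̂(ξ)=∫Ψ(w)e(ξw)dw. The factor G_j(α₀) is the average of e(α₀b_jN/D_j) over units N modulo qD_j² with N≡ρ_j modulo D_j.

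That set of N is invariant under translation by qD_j𝒪. Hence G_j(α₀)=0 unless qb_jα₀∈𝒪. As b_j and D_j are coprime,

$$G_j(\alpha_0)=0\quad\text{unless}\quad q\alpha_0\in\mathcal O. \tag{9}$$

Define the major arcs to be the discs of radius L^{C₁}/Y about the points α₀ such that qα₀∈𝒪 for some positive integer q≤L^{C₁}. They are disjoint for large X.

**Step 4: minor arcs.** We claim that f₁(α)≪L^{−2u−1} off the major arcs.

Write N₁=xy, with x and y independent products of at least k primes each. Split into the φ(D₁) pairs of classes x=x₀+D₁x′, y=y₀+D₁y′ with x₀y₀≡ρ₁. Then x′=O(U) and y′=O(W), where U,W≥X and UW≍Y/|D₁|.

Since ψ₁ is multiplicative, |f₁(α)| is at most O(L^u(UW)^{−2}) times the largest absolute value of a sum

$$\sum_{x',y'}\xi_{x'}\xi'_{y'}\,e(\theta x'y'),\qquad \theta=\alpha b_1D_1,\qquad |\xi|,|\xi'|\le1.$$

Fixing one real coordinate of each of x′ and y′ leaves an ordinary bilinear sum. Its frequency ϑ can be taken to be either Re θ or −Im θ. If |ϑ−h/q′|≤q′^{−2} with (h,q′)=1, Vinogradov's classical bound for such a sum is

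$$\ll UW\Big(\frac1U+\frac1W+\frac1{q'}+\frac{q'}{UW}\Big)^{1/2}(\log 2q')^{1/2}.$$

Apply Dirichlet's approximation theorem to both choices of ϑ, with q′≤UW/L^{C₀}. If either denominator exceeds L^{C₀}, then f₁(α)≪L^{u+(1−C₀)/2}=L^{−2u−1}.

Otherwise θ lies within O(L^{C₀}|D₁|/Y) of a Gaussian rational with an integer denominator at most L^{2C₀}. Dividing by b₁D₁ puts α in the form required in Step 3. Since α is not on a major arc, (8) and (9) give f₁(α)≪L^{C₁−C₂}. This proves the claim.

By (7) and Cauchy–Schwarz, the minor arcs contribute O(L^{−1}Y^{−2}).

**Step 5: major arcs.** Their total area is O(L^{5C₁}Y^{−2}), so the errors in (8) contribute o(Y^{−2}). Since Ψ̂_j(ξ)≪(1+|ξ|)^{−1}, Fourier inversion shows that the integral of ∏Ψ̂_j(βT/M) over one disc is

$$Y^{-2}\big((\Psi_1*\Psi_2*\Psi_3)(0)+o(1)\big).$$

If qα₀∈𝒪, then e(α₀ΣA_j/M) depends only on the Gaussian integer ΣA_j/M modulo q. Also M is a unit modulo q. Consequently

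$$G_1G_2G_3(\alpha_0)=\prod_j\frac1{\varphi(q)}\sum_{x\in(\mathcal O/q)^\times}e(\alpha_0b_jx).$$

These are normalized Ramanujan sums. As the b_j are pairwise coprime, the sum over α₀∈ℚ(i)/𝒪 converges absolutely to

$$\mathfrak S_0=\prod_{\mathfrak p\nmid b_1b_2b_3}\Big(1-\frac1{(N\mathfrak p-1)^2}\Big)\prod_{\mathfrak p\mid b_1b_2b_3}\Big(1+\frac1{N\mathfrak p-1}\Big).$$

This is positive because 1+i divides b₁b₂b₃. It is independent of m because every m_j≥1. This proves (6). ∎

## 4. An independence theorem

Let V=ℚ(i)^×⊗ℚ, written additively, and let [z] be the class of z. The Gaussian primes, up to units, form a basis of V. Put V_ℝ=V⊗ℝ.

A *polynomial* on a vector space means a finite sum of diagonals of multilinear maps. No continuity or growth condition is imposed. Call a polynomial P(x,y) on V² or V_ℝ² *admissible* if its degree in y is at most 1.

**Proposition 6.** Let g₁,…,g_s be continuous real functions on an open set Ω⊂ℂ∖{0,1}. Suppose that the functions g_k(z) log^a|z| log^c|1−z| (1≤k≤s; a,c≥0) are linearly independent over ℝ. If P₁,…,P_s are admissible real polynomials on V_ℝ² and

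$$\sum_kg_k(z)\,P_k([z],[1-z])=0\qquad\text{for all }z\in\Omega\cap\mathbb Q(i),$$

then every P_k is zero.

*Proof.* Let n≥1 bound the degrees. Suppose P₁≠0, and let P\* be its top homogeneous part.

**Choosing multipliers.** There are x₁,x₃∈V_ℝ with disjoint supports such that

$$P^*(x_1-x_3,\,-x_3)\ne0. \tag{10}$$

To see this, suppose otherwise. Taking x₃=0 gives P\*(x,0)=0, so P\* is linear in y. If the p-coordinate x_p of x is nonzero, take x₃=−x_p[p] and x₁=x+x₃. This gives P\*(x,[p])=0. By polynomiality the same holds when x_p=0. Hence P\*=0, a contradiction.

Let S₁ and S₃ be the supports of x₁ and x₃. Let S₂={1+i} if this prime is in neither, and let S₂ be empty otherwise. Choose distinct rational primes ℓ_j coprime to all these primes. Consider the finitely many triples

$$a_j=\prod_{p\in S_j}p^{e_p},\qquad 1\le e_p\le n+1. \tag{11}$$

We apply Lemma 5 with r=2n, using the same measures and the same T for all these triples.

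**Separating positions from prime factors.** Fix a triple (11). For a solution of ΣA_j=0 put

$$w=A/T,\qquad z=-w_1/w_3,\qquad s_j=\log|w_j|/\log\ell_j.$$

Then [z]=[A₁]−[A₃] and [1−z]=[A₂]−[A₃]. Eliminating m_j by taking absolute values gives [A_j]=v_j+s_j[ℓ_j], where

$$v_j=[a_j]+\sum_{t=1}^u[p_{jt}]+\frac{\log T-\log|a_j|-\sum_t\log|p_{jt}|}{\log\ell_j}\,[\ell_j].$$

Each v_j is a sum of functions of at most one of the random primes. Expand

$$P_k\big(v_1-v_3+s_1[\ell_1]-s_3[\ell_3],\ v_2-v_3+s_2[\ell_2]-s_3[\ell_3]\big) \tag{12}$$

in monomials in s₁,s₂,s₃. The hypothesis becomes

$$\sum_\nu h_\nu(w)F_\nu(p)=0 \tag{13}$$

for every solution with z∈Ω. Here each h_ν is some g_k(z) times a monomial in the s_j. Each F_ν is a sum of functions of at most n of the 3u primes.

The h_ν are linearly independent on {w∈H : z∈Ω}, as one sees by using z and w₃ as coordinates. We can therefore choose a continuous Θ≥0, compactly supported in this set, such that the matrix (J(Θh_νh_ν′)) is positive definite. This choice does not depend on X.

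**The second moment.** In L² of the product measure, take the orthogonal (Hoeffding) decomposition

$$F_\nu=\sum_{|I|\le n}f_{\nu,I},$$

where f_{ν,I} depends only on the primes indexed by I. The number of terms is bounded independently of X.

Square (13), multiply by T²Θ(w)1_{ΣA_j=0}, take expectations and sum over m. For each product f_{ν,I}f_{ν′,I′}, condition on the primes in I∪I′ and apply Lemma 5. By Cauchy–Schwarz and orthogonality,

$$0=\mathfrak S\sum_{\nu,\nu'}J(\Theta h_\nu h_{\nu'})\,\mathbb E[F_\nu F_{\nu'}]+o\Big(\sum_\nu\mathbb E F_\nu^2\Big).$$

Positive definiteness now forces every F_ν to vanish on the support of the product measure, once X is large.

Fix X large enough for all triples (11), and fix one tuple of primes in the support. Then (12) vanishes for all real s_j. Choose the s_j to cancel the terms in [ℓ_j]. We obtain

$$P_1\big([a_1]-[a_3]+y,\ [a_2]-[a_3]+y'\big)=0$$

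for all triples (11), with y and y′ independent of the triple.

A polynomial of degree at most n that vanishes on a grid with n+1 values in each coordinate is zero. So this identity holds for all real exponents e_p. Its top homogeneous part contradicts (10). ∎

## 5. Proof of Theorem 2

### Facts about mixed Tate motives

We use three known facts, all unconditional. Let 𝔾_m⋉U be the Tannakian group of mixed Tate motives over ℚ(i), for the canonical graded fibre functor ω. Let 𝒜=⊕_{k≥0}𝒜_k be the graded Hopf ℚ-algebra of functions on U.

**(a)** The primitive elements of 𝒜_k form Ext¹(ℚ(0),ℚ(k))=K_{2k−1}(ℚ(i))⊗ℚ. This space is V for k=1. By Borel's theorem it has dimension 1 for k≥2. See [DG, §§1–2].

**(b)** There is one element a∈U(ℂ) such that, for every motive M, the rational Betti structure in ω(M)⊗ℂ is aτω(M). Here τ multiplies the part of type ℚ(k) by (2πi)^k. See [DG, §2].

**(c)** For z∈ℚ(i)∖{0,1} there is a polylogarithm motive. It is an extension of ℚ(0) by a Tate twist of the (n−1)-st symmetric power of the Kummer motive of z. See [BD], and [DF] for a construction in the dual convention. In its graded basis e₀,…,e_n, an element u∈U acts by

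$$ue_0=e_0+\sum_{k\ge1}\lambda_k^z(u)e_k,\qquad ue_j=\sum_{k\ge j}\frac{[z](u)^{k-j}}{(k-j)!}\,e_k\quad(j\ge1).$$

Here λ_k^z∈𝒜_k and λ₁^z=−[1−z]. For every path of analytic continuation to z, the vector e₀+Σ_k Li_k(z)e_k lies in the rational Betti structure.

### A triangular expression for polylogarithms

By (b) and (c), there are rational numbers r_j(z), depending also on the path, such that

$$\mathrm{Li}_k(z)=\lambda_k^z(a)+\sum_{j=1}^k(2\pi i)^j\,r_j(z)\,\frac{[z](a)^{k-j}}{(k-j)!}. \tag{14}$$

By (c), the reduced coproduct is

$$\Delta'\lambda_k^z=\sum_{j=1}^{k-1}\frac{[z]^{k-j}}{(k-j)!}\otimes\lambda_j^z. \tag{15}$$

Let k≥2. Since [i]=0, the element ε_k=λ_k^i is primitive. By (14), its value ω_k=ε_k(a) is congruent modulo (2πi)^kℚ to

$$\mathrm{Li}_k(i)=-2^{-k}(1-2^{1-k})\zeta(k)+i\beta(k).$$

Both parts of this number are nonzero. Hence ω_k and (2πi)^k are linearly independent over ℝ. In particular ε_k≠0, so by (a) it spans the kernel of Δ′ on 𝒜_k.

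Choose a linear form c_k:𝒜_k→ℚ with c_k(ε_k)=1. There is then a linear map σ_k such that x=c_k(x)ε_k+σ_k(Δ′x) for all x∈𝒜_k. Write c_k(z)=c_k(λ_k^z), and set c₁(z)=0 and ω₁=0.

Apply this decomposition to λ_k^z and use (15) inductively. It shows that λ_k^z−c_k(z)ε_k is a sum of terms c_j(z) times an 𝒜_k-valued polynomial in [z], for j<k, plus an admissible polynomial in ([z],[1−z]). Substituting in (14) gives, for 1≤k≤n,

$$\mathrm{Li}_k(z)=\omega_kc_k(z)+(2\pi i)^kr_k(z)+\sum_{j<k}\Big(c_j(z)P_{kj}([z])+r_j(z)P'_{kj}([z])\Big)+P_k([z],[1-z]). \tag{16}$$

The polynomials are complex-valued and independent of z and of the path, and P_k is admissible.

### Conclusion

Shrink Ω to a disc not containing 0, and use principal branches there. Let Φ:ℂ→ℚ be any ℚ-linear map that vanishes on Li_n(z) for all z∈Ω∩ℚ(i). Since c_j(z) and r_j(z) are rational, (16) gives, for all z and all paths,

$$\Phi(\mathrm{Li}_n(z))=\sum_{j=2}^nc_j(z)R_j([z])+\sum_{j=1}^nr_j(z)R'_j([z])+R([z],[1-z]). \tag{17}$$

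The polynomials here are rational-valued, and R is admissible. We show that they all vanish.

The functions log z, Li₁(z),…,Li_n(z) are algebraically independent over ℂ [MPH]. Their real and imaginary parts are therefore algebraically independent on Ω, since an identity between them would persist with z and z̄ treated as independent variables. Also Re Li₁(z)=−log|1−z|. So Proposition 6 applies to the functions

$$1,\qquad \operatorname{Im}\mathrm{Li}_1,\qquad \operatorname{Re}\mathrm{Li}_k,\ \ \operatorname{Im}\mathrm{Li}_k\quad(2\le k\le n). \tag{18}$$

Solve (16) successively for r₁, then (c₂,r₂), and so on. For r₁ use only the imaginary part. This expresses the right side of (17), on Ω∩ℚ(i), as a combination of the functions (18) with admissible real polynomial coefficients. These coefficients extend multilinearly to V_ℝ², and by Proposition 6 they vanish.

Suppose k is the largest index with R_k or R′_k nonzero. If k≥2, the coefficients of Re Li_k and Im Li_k are obtained from (R_k,R′_k) by an invertible constant matrix. If k=1, the coefficient of Im Li₁ is R′₁/(2π). Both cases are impossible. Thus all R_j and R′_j vanish, and then so does R.

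By (17), Φ vanishes on every branch value of Li_n(w) with w∈ℚ(i)∖{0,1}. As Φ was arbitrary, all these values lie in the required span.

The span therefore contains ζ(n) and iβ(n), because

$$\mathrm{Li}_n(-1)=-(1-2^{1-n})\zeta(n)\quad(n\ge2),\qquad \mathrm{Li}_n(i)-\mathrm{Li}_n(-i)=2i\beta(n).$$

Differences of branches at w=2 give 2πi(log 2+2πim)^{n−1}/(n−1)! for every m∈ℤ. Interpolation in m gives (πi)^a log^{n−a}2 for 1≤a≤n. Finally, for suitable branches the inversion formula reads

$$\mathrm{Li}_n(2)+(-1)^n\mathrm{Li}_n(1/2)=-\frac{(2\pi i)^n}{n!}\,B_n\Big(\frac{\log2}{2\pi i}\Big),$$

where B_n is the Bernoulli polynomial. This gives logⁿ2. Theorems 2 and 1 are proved. ∎

## 6. Proof of Theorem 3

By [Br, §§2.1–2.5 and 3.1], each of the 18 constants is a rational combination of real and imaginary parts of values Li_n(z) in which 1/z is a unit times a positive power of 1+i. It therefore suffices to compute 2^e Li_n(z)/c modulo ℤ[i], where c is a fixed odd integer and e=4d+O(1).

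Let N≍d be the largest integer such that 2^{e−nv₂(k)}z^k∈ℤ[i] for all k≤N. Beyond N only O(log d) terms matter. Each has O(log d) bits, and we add them directly.

Put y=√(log d), and take d large enough that y>max(c,2). For k≤N write k=mr, where all prime factors of m are at most y and all those of r exceed y. Write cm^n=2^v m′ with m′ odd, and put w=2^{e−v}z^{mr}. The k-th term is

$$\frac{w}{m'r^n}\equiv\frac{\langle wr^{-n}\rangle_{m'}}{m'}+\frac{\langle w\,m'^{-1}\rangle_{r^n}}{r^n}\pmod{\mathbb Z[i]}. \tag{19}$$

There are at most (1+log₂N)^y=d^{o(1)} values of m. Mertens' estimates give Σ1/m≪log y and Σ(log m)/m≪log²y. By Legendre's sieve there are O(d/log y) values of r.

Sum the first fractions in (19) with m fixed. Step r through the integers up to N/m, testing it by trial division and updating z^{mr} modulo m′ by one multiplication. Keep the running sum as a numerator and denominator modulo m′, so that only one inversion is needed. This costs O(yN/m+log d) operations for each m, and O(dy log y) in total.

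Sum the second fractions with r fixed. Finding the values of r costs O(dy). For each r, the powers 2^e and z^r and the one final inversion cost O(log d) operations. Each m≤N/r then costs O(y+log m) operations, for computing (z^r)^m and stepping to the next m. To make that step, run through the primes p≤y in order: if mp≤N/r, replace m by mp and stop; otherwise remove all factors p from m and continue.

The total number of operations is

$$O\Big(\frac{d\log d}{\log y}+dy\log y\Big)=O\Big(\frac{d\log d}{\log\log d}\Big).$$

We store only the primes up to y and a bounded number of O(log d)-bit integers. ∎
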